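\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nrk}{ncrk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Constructing non-commutative rank witnesses\\ of almost optimal size}
\author{Claude}
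\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cB$ be a space of $n\times n$ matrices of non-commutative rank $r$. A witness of size $d$ is a matrix of rank $rd$ in the blow-up $\cB\otimes M(d,\F)$. Ivanyos, Qiao and Subrahmanyam constructed witnesses of size at most $(n+1)!$, and later of size at most $r+1$ in polynomial time. Derksen and Makam showed that size $\lfloor\sqrt{r+1}\rfloor$ can be necessary.

This paper makes two contributions.
\begin{itemize}
\item For every fixed $\varepsilon>0$, a witness of size $O(r^{1/2+\varepsilon})$ can be constructed in deterministic polynomial time, over $\Q$ and in large characteristic. The exponent $1/2$ is optimal.
\item In every characteristic and for every $d$, a matrix of rank $rd-O(r\log^2r)$ in the $d$th blow-up can be constructed in deterministic polynomial time, provided the field is large enough. The error does not depend on $d$, and it is optimal up to the factor $\log^2r$.
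\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{The non-commutative Edmonds problem}

Let $\cB=\langle B_1,\dots,B_m\rangle\le M(n,\F)$ be a matrix space. Its \emph{non-commutative rank} $\nrk(\cB)$ is the rank of $\sum_ix_iB_i$ over the free skew field. The non-commutative Edmonds problem asks for this number.

Both bounds on $\nrk(\cB)$ have linear algebraic certificates. By Fortin and Reutenauer \cite{FR}, $\nrk(\cB)\le r$ if and only if there is an $(n-r)$-shrunk subspace, that is, a subspace $U$ with $\dim\cB(U)\le\dim U-(n-r)$. On the other side, $\nrk(\cB)\ge r$ if and only if some blow-up $\cB\otimes M(d,\F)$ contains a matrix of rank at least $rd$. For $r=\nrk(\cB)$ we call such a matrix a \emph{witness of size $d$}.

The main theorem of Ivanyos, Qiao and Subrahmanyam \cite{IQS1} is a deterministic algorithm that finds both certificates, with $d\le(n+1)!$. Derksen and Makam \cite{DM} proved that a space of full non-commutative rank has witnesses of every size $d\ge n-1$. A polynomial-time algorithm with $d\le r+1$ followed in \cite{IQS2}. Derksen and Makam also gave spaces with no witness of size below $\lfloor\sqrt{r+1}\rfloor$.

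\subsection{Matrix semi-invariants}

Let $R(n,m)$ be the ring of invariants of $m$-tuples of $n\times n$ matrices under the left-right action of $\mathrm{SL}_n\times\mathrm{SL}_n$. Let $\sigma(R(n,m))$ be the least degree up to which invariants are needed to define its nullcone. Determinants of $d$th blow-ups span the invariants of degree $nd$. So the results of \cite{DM} give $n\lfloor\sqrt{n+1}\rfloor\le\sigma(R(n,m))\le n(n-1)$ for $n\ge2$ and $m\ge n^2$.

\subsection{Our results}

Our main result brings the constructive bound down to the exponent of the lower bound.

\begin{theorem}[Theorem~\ref{thm:main}, informal]\label{thm:informal}
Fix $\varepsilon>0$. Given $\cB\le M(n,\Q)$, one can compute in deterministic polynomial time $r=\nrk(\cB)$, an $(n-r)$-shrunk subspace, and a witness of size $O(r^{1/2+\varepsilon})$.
\end{theorem}

Here $r$ and the shrunk subspace come from \cite{IQS2}, and the contribution is the witness. A bound on the blow-up size alone would give only a randomized algorithm, because finding a matrix of maximum rank in a given blow-up is an instance of the commutative Edmonds problem. The correctness of the algorithm also yields a degree bound.

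\begin{corollary}\label{cor:degree}
There is a constant $c$ such that $\sigma(R(n,m))\le n^{3/2}2^{O(\sqrt{\log n})}$ over infinite fields of characteristic $0$ or greater than $n^c$.
\end{corollary}

The algorithm starts from our second result, which holds in all characteristics and for all blow-up sizes.

\begin{theorem}\label{thm:approx}
Let $\cB\le M(n,\F)$ have non-commutative rank $r\ge2$, let $d\ge1$, and let $|\F|\ge(nd)^c$ for a suitable constant $c$. With polynomially many arithmetic operations one can deterministically find a matrix in $\cB\otimes M(d,\F)$ of rank at least $r\,(d-O(\log^2r))$.
\end{theorem}

Thus blow-ups of size $O(\delta^{-1}\log^2r)$ attain a $1-\delta$ fraction of the non-commutative rank.

An error of order $r$ cannot be avoided. The example in \cite[Section 4]{DM} is a full linear matrix of size $N^2-1$ that linearizes an $N\times N$ matrix $(x^jy_i)$, $0\le j<N$. Substitute $d\times d$ matrices. Each multiple of degree less than $N$ of the characteristic polynomial of $x$ gives $d$ kernel vectors, so the corank is at least $(N-d)d$. Taking $N=2d$ and forming direct sums gives corank at least $r/4$.

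\paragraph{What remains open.}
The natural conjecture is that witnesses of size $O(\sqrt r)$ exist over every infinite field. We do not prove it. Our best bound is $\sqrt r\,2^{O(\sqrt{\log r})}$, and reaching it takes time $n^{O(\sqrt{\log r})}$. One step, Claim~\ref{cl:expand}, needs characteristic zero or large characteristic.

\paragraph{Outline of the proof.}
We measure a blow-up size $d$ by the expansion $\rho$ that a space needs for its $d$th blow-up to contain an injective matrix. Polynomial interpolation gives $\rho=O(\log^2n/d)$. When $d$ is well above $\sqrt n\log n$, we show that doubling $d$ multiplies $\rho$ by $O(n\log^2n/d^2)$. To do so we perturb a direct sum of two independent blocks of size $d$. The obstructions to the perturbation have dimension divisible by $d^2$, and are too small to be nonzero. For $d=n^{1/2+\varepsilon}$, a constant number of doublings makes $\rho$ much smaller than $1/n$, and this gives a witness.

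\subsection{More previous works}

\paragraph{Algorithms and blow-up sizes.}
Other polynomial-time algorithms for the non-commutative rank are due to Garg, Gurvits, Oliveira and Wigderson \cite{GGOW} and to Hamada and Hirai \cite{HH}. Iwamasa \cite{Iwa} recently showed that size $k$ suffices when all but one of the $B_i$ have rank at most $k$. For general spaces that bound is linear.

\paragraph{Sources of the techniques.}
Lemma~\ref{lem:close} is a form of low-support rank concentration \cite{ASS}. Counting zeros of a determinant as in Section~\ref{sec:approx} follows the subspace designs of Guruswami and Kopparty \cite{GK}, which were applied to matching and non-commutative rank in \cite{CGGRT}. Lemma~\ref{lem:div} is a two-block version of the division algebra argument behind the regularity lemma of \cite{IQS1}. Differentiating a Harder--Narasimhan filtration is the idea of the Grauert--M\"ulich theorem. Lemma~\ref{lem:greedy} is in the spirit of tangent space arguments for slice rank \cite{CM}. The potential in Section~\ref{sec:double} is modelled on duality for degrees of determinants \cite{Hir}, and Lemma~\ref{lem:cover} uses the perturbed leader method \cite{KV}.

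\paragraph{Organization.}
Section~\ref{sec:prel} fixes notation and lists the facts we use. Section~\ref{sec:approx} proves Theorem~\ref{thm:approx}. Section~\ref{sec:two} analyses the coupling of two blocks. Section~\ref{sec:main} proves the main theorem and Corollary~\ref{cor:degree}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

A \emph{module} $V$ consists of finite-dimensional spaces $V_1,V_2$ and linear maps $B_1,\dots,B_m:V_1\to V_2$, its \emph{arrows}. Their span is denoted by $\cB$. A submodule $R\le V$ is a pair of subspaces with $\cB(R_1)\le R_2$. Put
\[
|V|=\dim V_1+\dim V_2,\qquad e(V)=\dim V_2-\dim V_1,\qquad \df V=\max_{R\le V}(-e(R)).
\]
Then $\nrk(\cB)=\dim V_1-\df V$. We call $V$ \emph{$\rho$-expanding} if $e(R)\ge\rho|R|$ for all $R\le V$.

For a tuple $X=(X_1,\dots,X_m)$ of matrices put $V(X)=\sum_iB_i\otimes X_i$. Its kernel and cokernel are $K_V(X)$ and $C_V(X)$. The tuple has \emph{size} $d$ if its members are $d\times d$. In that case $\dim C_V(X)-\dim K_V(X)=d\,e(V)$.

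For a module $W$ and $\mu>0$, define $h_\mu(S,N)=\mu\dim S-\dim N$ on submodules $(S,N)$. Let $f_W(\mu)$ be its maximum and $W^\mu$ its largest maximizer. We use the following standard properties.
\begin{itemize}
\item $W^\mu$ is characterized by two conditions: its quotients have $h_\mu\ge0$, and the nonzero submodules of $W/W^\mu$ have $h_\mu<0$. Both conditions are preserved by extensions. Homomorphisms $W\to W'$ map $W^\mu$ into $W'^\mu$.
\item $f_W$ is convex and piecewise linear, and its breakpoints have denominator at most $\dim W_1$. Away from them the maximizer $(S,N)$ is unique, and $f_W$ has slope $\dim S$.
\end{itemize}

\subsection{Some algorithmic facts}

All algorithms are deterministic. \emph{Polynomial} means bounded by a fixed polynomial in the dimensions, the number of arrows, the lengths of the lists, and the denominators of the rational parameters involved. \emph{Efficiently} means with polynomially many field operations. We always assume that $|\F|$ exceeds a suitable polynomial.

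We often \emph{merge} points. Suppose that polynomially many matrices $M_i(z)$ have entries of polynomial degree in $z$, and that points $z_i$ are given. Trying enough points on a curve through the $z_i$ yields one $z$ with $\rk M_i(z)\ge\rk M_i(z_i)$ for all $i$.

The first fact follows by taking a Schur complement.

\begin{fact}\label{fact:tangent}
Over $\F(s)$, the rank of a polynomial matrix $A+sB+s^2(\cdots)$ is at least $\rk A$ plus the rank of the map $\ker A\to\coker A$ induced by $B$.
\end{fact}

\begin{fact}[\cite{IQS1,IQS2}]\label{fact:iqs}
The number $\df V$, a submodule attaining it, and a witness of size at most $\dim V_1+1$ can be computed efficiently, and over $\Q$ in polynomial time. Field extensions do not change $\df V$. If $X$ has size $d$ and $d\nmid\dim K_V(X)$, one can efficiently find a tuple of size $d$ with a smaller kernel.
\end{fact}

\begin{fact}[cf.\ \cite{Hus}]\label{fact:quiver}
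Given a representation of an acyclic quiver and polynomially bounded integers $w_i$, one can efficiently find a subrepresentation $(U_i)$ maximizing $\sum_iw_i\dim U_i$.
\end{fact}

\begin{proof}
Take $|w_i|$ copies of the $i$th space. Let $V_1$ be the sum of the copies with $w_i>0$, and $V_2$ the sum of those with $w_i<0$. Let $\cB$ be spanned by all path maps between individual copies. A subspace of $V_1$ has the same image under $\cB$ as the smallest subspace $\bigoplus U_i^{w_i}$ containing it. So the maximum is $\df V$, and Fact~\ref{fact:iqs} applies.
\end{proof}

In particular, for rational $\mu$ the number $f_W(\mu)$ can be computed efficiently and is unchanged by field extensions. It is determined by the maximum rank in a blow-up of polynomial size.

\section{Almost full rank in every blow-up}\label{sec:approx}

In this section the characteristic is arbitrary.

\begin{proposition}\label{prop:window}
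There is a constant $c_0$ with the following property. Let $n\ge2$, $\dim V_1\le n$ and $1\le\alpha\le2$. Suppose that $\dim\cB(U)\ge\alpha\dim U$ for all $U\le V_1$. If $1\le q\le\alpha d-c_0\log^2n$, one can efficiently find a tuple $X$ of $d\times q$ matrices such that $V(X)$ is injective.
\end{proposition}

We take $\alpha\le2$ as large as possible, so that its denominator is at most $n$. Let $b=O(\log n)$ be the least positive integer with $2n^2b(2/3)^b<1$. Put $P=V_1^b$ and $h=\lfloor\log_2(nb)\rfloor$. An element of $\cB^b$ is regarded as a map $P\to V_2$.

\subsection{Two lemmas}

\begin{lemma}\label{lem:row}
Given $P'\le P$, one can efficiently find $y\in\cB^b$ with $\dim y(P')\ge(\alpha/b)\dim P'$.
\end{lemma}

\begin{proof}
First let $U\le V_1$ and $N\le V_2$ be arbitrary. By local search, find $A\in\cB$ such that no $A+sB_i$ has larger rank as a map $U\to V_2/N$. Let $U'$ be the kernel of this map and put $N'=N+AU$. Fact~\ref{fact:tangent} gives $\cB(U')\le N'$. Hence $\dim N'\ge\alpha(\dim U-\dim N'+\dim N)$. With $\gamma=\alpha/(1+\alpha)\le2/3$, this reads
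\[
\dim N'\ge\gamma\dim N+(1-\gamma)\alpha\dim U .
\]

Let $U_l$ consist of the $l$th components of those vectors of $P'$ whose earlier components vanish. Then $\sum_l\dim U_l=\dim P'$. Start from $N=0$ and apply the step above to the $U_l$ in order of increasing dimension. By Chebyshev's sum inequality, the resulting $A_l\in\cB$ satisfy
\[
b\dim\sum_lA_lU_l\ge\alpha(1-\gamma^b)\dim P'>\alpha\dim P'-1/n .
\]
The left side is an integer, so it is at least $\alpha\dim P'$. For generic $s$, the map $(sA_1,\dots,s^bA_b)$ has rank at least $\dim\sum_lA_lU_l$ on $P'$, as its lowest-order terms show.
\end{proof}

\begin{lemma}\label{lem:close}
Let $\lambda:(\cB^b)^d\to P^*$ and $u:(\cB^b)^d\to P$ be efficiently computable polynomial maps of polynomial degree. Given $z,z'$ with $\langle\lambda(z),u(z')\rangle\ne0$, one can efficiently find such a pair that differs in at most $h$ of the $d$ coordinates.
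\end{lemma}

\begin{proof}
Suppose that $z,z'$ differ on a set $I$ with $|I|>h$. Choose $I_0\subseteq I$ of size $h+1$. For $J\subseteq I_0$, let $(z^J,z'^J)$ be obtained by exchanging the coordinates in $J$.

Consider the linear space of pairs that agree outside $I$. On it, each of the at most $2nb$ polynomials $\langle\lambda(z^J),u(z'^J)\rangle$ is nonzero at a known point. Merging gives a pair at which all of them are nonzero.

At this pair the matrix $(\langle\lambda(z^J),u(z'^{J'})\rangle)_{J,J'}$ has a nonzero diagonal and rank at most $\dim P<2^{h+1}$. So some entry with $J\ne J'$ is nonzero. The points $z^J$ and $z'^{J'}$ agree outside $I$ and also on $J\triangle J'$. Repeat with them.
\end{proof}

\subsection{Interpolation}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
Fix distinct $a_1,\dots,a_d\in\F$ and put $D=\lceil q/b\rceil-1$. For a suitable $c_0$ we have $D+h<\alpha d/b$. For $z=(z_1,\dots,z_d)\in(\cB^b)^d$ define
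\[
K(z)=\{v\in P[t]:\ \deg v\le D,\ z_jv(a_j)=0\text{ for all }j\}.
\]
This is $K_V(X)$ for a tuple $X$ of $d\times b(D+1)$ matrices, and $b(D+1)\ge q$. It therefore suffices to pass from a point $z^*$ with $K(z^*)\ne0$ to a point with a smaller kernel.

Apply Cramer's rule to a maximal nonsingular submatrix of the system at $z^*$. This gives a polynomial map $z\mapsto v(z)\in P[t]$, of degree at most $D$ in $t$, with $v(z^*)\ne0$. Whenever $v(z)\notin K(z)$, a larger minor is nonzero, so $\dim K(z)<\dim K(z^*)$. We look for such a $z$.

We maintain maps $\sigma_1,\dots,\sigma_k$, where $\sigma_i$ overwrites a set $I_i$ of at most $h$ coordinates of $z$ by constants. Put
\[
w_i(z)=v(\sigma_iz)\prod_{j\in I_i}(t-a_j).
\]
We also maintain a point $z^0$ at which the $w_i$ are independent over $\F(t)$. Initially $k=1$, $I_1=\emptyset$ and $z^0=z^*$. We show how to finish or to increase $k$. Since $k\le\dim P$, this proves the proposition.

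Let $\Lambda$ be the $\F(t)$-span of the $w_i(z^0)$. Let $p_1,\dots,p_k$ be an $\F[t]$-basis of $\Lambda\cap P[t]$. Their values at $a_j$ span a $k$-dimensional space $\Lambda_j$. By Lemma~\ref{lem:row} and merging, find $z$ such that the $w_i(z)$ are independent and $\dim z_j(\Lambda_j)\ge\alpha k/b$ for all $j$. If $v(\sigma_iz)\notin K(\sigma_iz)$ for some $i$, we are done. Otherwise $z_j$ kills the value of $w_i(z)$ at $a_j$, for all $i$ and $j$.

Suppose that the $w_i(z)$ span $\Lambda$. Then $(w_i(z))=(p_i)G$ for a nonsingular polynomial matrix $G$, and $\deg\det G\le k(D+h)$. Each $G(a_j)$ has corank at least $\alpha k/b$. So $\det G$ has at least $\alpha kd/b>k(D+h)$ zeros, counted with multiplicity. This is impossible.

Hence some $v(\sigma_iz^0)$ lies outside the span of the $w_i(z)$. So at $z'=\sigma_iz^0$, some maximal minor of $(w_1(z),\dots,w_k(z),v(z'))$ is nonzero at some value of $t$. As a function of $(z,z')$, this value has the form required by Lemma~\ref{lem:close}. The lemma gives a pair $(z,z')$ that differs in at most $h$ coordinates. Let $\sigma_{k+1}$ overwrite these coordinates by those of $z'$, and let $z$ be the new $z^0$.
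\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Delete columns as long as the non-commutative rank stays $r$. This leaves $r$ columns and a module with $\df V=0$. Apply Proposition~\ref{prop:window} with $\alpha=1$, and pad the resulting matrices with zero columns.
\end{proof}

\section{Coupling two blocks}\label{sec:two}

From now on $\F$ contains a given primitive $d$th root of unity $\omega$. Its characteristic is zero or exceeds a suitable polynomial.

\subsection{Hulls and divisibility}

Let $g_1=\mathrm{diag}(1,\omega,\dots,\omega^{d-1})$, let $g_2$ be the cyclic shift, and let $H$ be the group they generate. The products $g_1^ig_2^j$ with $0\le i,j<d$ form a basis of $M(d,\F)$.

Given a list of tuples of size $d$, take the Lagrange curve through them and write it as $\sum x_{ij}(t)g_1^ig_2^j$ with $x_{ij}(t)\in\F[t]^m$. The \emph{hull} of the list is the tuple
\[
\bX=\sum_{i,j}x_{ij}(t)\,u_1^iu_2^j\,g_1^ig_2^j
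\]
over $\F(t,u_1,u_2)$. It specializes to every member of the list. Conjugating $\bX$ by an element of $H$ has the same effect as multiplying $u_1,u_2$ by powers of $\omega$.

Let $\bX'$ be a copy of $\bX$ in three new variables, and let $\K$ be the field of rational functions in all six. Let $\bX$ and $\bX'$ act on copies $E$ and $E'$ of $\F^d$. The group $H\times H$ acts on $E$, on $E'$ and on $\K$. The combined semilinear action commutes with $\bX$ and $\bX'$.

\begin{lemma}\label{lem:div}
Let $M$ be a direct sum of copies of $E^*\otimes E'$ and $E\otimes E'^*$. Every $(H\times H)$-invariant subspace of $M\otimes\K$ has dimension divisible by $d^2$. The same holds over the perfect closure of $\K$.
\end{lemma}

\begin{proof}
Clear denominators in the Pl\"ucker vector of the subspace and take its leading coefficient in a monomial order. Over the perfect closure, allow fractional exponents. This coefficient satisfies the Pl\"ucker relations. The group only rescales monomials, so the coefficient defines an invariant constant subspace of the same dimension. Finally, $M$ is a sum of absolutely irreducible representations of dimension $d^2$.
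\end{proof}

\subsection{The first-order module}

Let $Q=\bigoplus_\tau Q_\tau$ be a direct sum of modules, graded by $\tau$. Denote its two spaces by $Q_{\mathrm s}$ and $Q_{\mathrm t}$. Let $Q'$ be a second module on the same spaces, whose arrows lower the degree by one. For a tuple $X$, the map $Q'(X)$ induces $\xi:K_Q(X)\to C_Q(X)$.

Let $T$ be the space of $m$-tuples of operators on $E\oplus E'$ with zero diagonal blocks. For tuples $X,X'$ of size $d$, the \emph{first-order module} $W(X,X')$ has the spaces $K_Q(X\oplus X')$ and $C_Q(X\oplus X')$. Its arrows are $\xi$ and the maps induced by $Q(Y)$, for $Y$ in a basis of $T$. We write $Y$ also for the induced map.

\begin{proposition}\label{prop:two}
Let $|Q|\le n$, $0<\epsilon\le1$ and $\epsilon d^2\ge30n$. Given a nonempty list of tuples of size $d$, one can efficiently append two tuples so that the following holds. Suppose that the hull $\bX$ of the new list satisfies these conditions.
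\begin{enumerate}
\item[(a)] $30\dim K_Q(\bX)\le\epsilon d^2$.
\item[(b)] For every graded submodule $R\le Q$ over $\F$ and every graded subspace $S\le K_R(\bX)$,
\[
\dim(\xi S+I_R)\ge(1+\epsilon)\dim S,
\]
where $I_R$ is the image of $C_R(\bX)$ in $C_Q(\bX)$.
\end{enumerate}
Then one can efficiently find $X,X'$ and $Y\in T$ over $\F$ such that the map $\xi+Y$ of $W(X,X')$ is injective.
\end{proposition}

The rest of this section proves the proposition.

\paragraph{The two tuples.}
Let $p_0$ be the least prime above $(2dn)^2$. Define
\[
\Psi(X,X')=\Bigl(\dim K_Q(X\oplus X'),\ \sum_{0<j<p_0}f_{W(X,X')}(1+j/p_0)\Bigr),
\]
and order its values lexicographically. It takes polynomially many values. By Cramer's rule and the remark after Fact~\ref{fact:quiver}, each point has a neighbourhood, given by the nonvanishing of a polynomial of polynomial degree, on which $\Psi$ is no larger than at that point. So on a family with at most seven parameters and polynomial degree, a grid search finds the generic value of $\Psi$, which is its minimum.

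Start with any pair $(X,X')$. Let $\bX$ be the hull of the given list together with $X,X'$. For each $Z$ in a basis of $M(d,\F)^m$, search the family $(\bX+sZ,\bX')$ for a pair with smaller $\Psi$. If there is one, replace $(X,X')$ by it and repeat. Append the final pair.

Put $W=W(\bX,\bX')$. Replacing $\bX$ by $\bX+sZ$ now changes neither the dimension of the kernel nor any term $f_W(1+j/p_0)$. Every linear piece of $f_W$ on $[1,2]$ contains some $1+j/p_0$ in its interior.

\subsection{Expansion of the first-order module}

Condition (b) concerns submodules over $\F$, while a submodule of $W$ may depend on both blocks. We show that, for most $\mu$, the part of $W^\mu$ in one block does not depend on the other block.

For subspaces put $\dist(U,U')=\dim(U+U')-\dim(U\cap U')$. This is a metric. We identify a submodule $(S,N)$ with $S\oplus N$, and a subspace of a quotient with its preimage.

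\begin{lemma}\label{lem:perturb}
Let $M=(K,C)$ be a module. Let $K'\le K$ have codimension at most $n$, and let $J\le C$ have dimension at most $n$. Then $M''=(K',C/J)$ satisfies $\int_1^2\dist(M^\mu,M''^\mu)\,d\mu\le10n$.
\end{lemma}

\begin{proof}
Put $M'=(K',C)$. Then $M'^\mu$ lies in both $M^\mu$ and $M''^\mu$. Let $s(\mu)$ and $s''(\mu)$ be the respective codimensions in the first component. These are the slopes of $f_M-f_{M'}$ and $f_{M''}-f_{M'}$. Since
\[
0\le f_M-f_{M'}\le\mu n,\qquad 0\le f_{M''}-f_{M'}\le n,
\]
we have $\int_1^2s\le2n$ and $\int_1^2s''\le n$. The same inequalities bound the codimensions in the second component by $2s$ and $2s''+n$. So the integral is at most $6n+4n$.
\end{proof}

\begin{claim}\label{cl:expand}
Under condition (b), every submodule $(S,N)$ of $W$ has $\dim N\ge(1+\epsilon/2)\dim S$.
\end{claim}

\begin{proof}
Let $\mu\in(1,2)$ not be a breakpoint of $f_W$. Put $A=Q(\bX\oplus\bX')$ and $A'=Q'(\bX\oplus\bX')$. View $W^\mu$ as a subspace $\Sigma=S\oplus N$ of
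\[
P=(Q_{\mathrm s}\oplus Q_{\mathrm t})\otimes(E\oplus E')\otimes\K .
\]
The conditions for being a submodule are
\begin{equation}\label{eq:sub}
AS=0,\qquad\im A\le N,\qquad A'S\le N,\qquad Q(Y)S\le N\quad(Y\in T).
\end{equation}
Rescaling one block permutes the submodules. So does rescaling degree $\tau$ by the $\tau$th power of a scalar. By uniqueness, $\Sigma$ is graded and is the sum of an $E$-part and an $E'$-part. It is also invariant under $H\times H$, and under exchanging the two blocks together with their variables.

\medskip\noindent\emph{Step 1: first-order motion.}
Let $Z\in M(d,\K)^m$. A \emph{lift in direction $Z$} is a linear map $\theta:\Sigma\to P/\Sigma$, respecting the summands $S$ and $N$, with the following property. Over $\K[s]/(s^2)$, the span of the vectors $x+s\theta x$ satisfies \eqref{eq:sub} with $\bX+sZ$ in place of $\bX$.

These conditions are linear in $(Z,\theta)$. A lift in direction $0$ is a homomorphism $W^\mu\to W/W^\mu$, hence is zero. So lifts are unique.

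To see that they exist, let $Z$ be a basis direction. We may take $\mu=1+j/p_0$ on the same linear piece. Saturate $W(\bX+sZ,\bX')^\mu$ over $\K[s]_{(s)}$. By the choice of the two tuples, its reduction at $s=0$ maximizes $h_\mu$ on $W$, so it equals $W^\mu$. Its reduction modulo $s^2$ is a lift.

Thus there is a lift $\theta(Z)$ for every $Z$. It is linear in $Z$ and respects the two blocks. By uniqueness it is $(H\times H)$-equivariant. Call $\mu$ \emph{moving} if some $\theta(Z)$ is nonzero on the $E'$-part of $\Sigma$.

There are only polynomially many distinct $W^\mu$. So we can fix $c\in\F^m$ such that, for every moving $\mu$, some $\theta(c\otimes e_{ab})$ is nonzero on the $E'$-part. Here the $e_{ab}$ are matrix units.

\medskip\noindent\emph{Step 2: the moving $\mu$ have measure at most $10n/d^2$.}
On $E\otimes\K^{2d}$ consider
\[
\Omega=\sum_{a,b=1}^de_{ab}\otimes e_{a,d+b}
=\Bigl(\sum_ae_a\otimes e_a\Bigr)\Bigl(\sum_be_b\otimes e_{d+b}\Bigr)^{\mathrm T}.
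\]
This operator has rank one, although it involves all $d^2$ directions $e_{ab}$.

Let $W_0=W\otimes\K^{2d}$, obtained by tensoring $\bX$, $\bX'$ and all $Y$ with $I_{2d}$. Define $W_1$ in the same way, but with $\bX\otimes I+c\otimes\Omega$ in place of $\bX\otimes I$.

The two versions of $A$ and $A'$ agree on a subspace of codimension at most $n$. The two images of $A$ agree after adding the image of their difference, which has dimension at most $n$. So $W_0$ and $W_1$ have a common subquotient of the kind in Lemma~\ref{lem:perturb}, and
\begin{equation}\label{eq:int}
\int_1^2\dist(W_0^\mu,W_1^\mu)\,d\mu\le20n .
\end{equation}

Clearly $W_0^\mu=\Sigma\otimes\K^{2d}$. Put $\Theta=\sum_{a,b}\theta(c\otimes e_{ab})\otimes e_{a,d+b}$. The product of any two of the matrices $e_{a,d+b}$ is zero. Therefore $(1+\Theta)W_0^\mu$ is well defined, and the lift conditions say that it is a submodule of $W_1$.

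The rank of $A$ does not increase in any basis direction $Z$. By Fact~\ref{fact:tangent}, the derivative of $A$ in every direction therefore maps $\ker A$ into $\im A$. It follows that $W_1$ is an extension of $W^{\oplus d}$ by $W^{\oplus d}$. Our submodule induces $(W^\mu)^{\oplus d}$ in both pieces, so it is $W_1^\mu$. Hence
\[
\dist(W_0^\mu,W_1^\mu)=2\rk\Theta .
\]

The map $\Theta$ amounts to an equivariant map $\Sigma\otimes E^*\to(P/\Sigma)\otimes E^*$. The image of its $E'$-part is a quotient of two invariant subspaces of $(Q_{\mathrm s}\oplus Q_{\mathrm t})\otimes E'\otimes E^*\otimes\K$. By Lemma~\ref{lem:div}, its dimension is divisible by $d^2$. So $\rk\Theta\ge d^2$ for every moving $\mu$, and \eqref{eq:int} gives the asserted bound.

\medskip\noindent\emph{Step 3: a slope that does not move.}
As $10n/d^2\le\epsilon/3$, some $\mu\in(1+\epsilon/2,1+\epsilon)$ is neither a breakpoint nor moving. Let $\partial$ be the derivative with respect to a variable of $\bX$. Differentiating \eqref{eq:sub} shows that $x\mapsto\partial x\bmod\Sigma$ is the lift in direction $\partial\bX$. So the $E'$-part of $\Sigma$ is stable under $\partial$, and $\partial$ kills the entries of its reduced echelon basis. In characteristic zero, these entries are therefore free of the variables of $\bX$.

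The same conclusion holds when the characteristic exceeds the degrees of these entries, and the degrees are polynomial. To see this, take $\mu=1+j/p_0$ on the same piece, and apply the reduction of Fact~\ref{fact:quiver}. Choose a witness with coefficients in $\F$. By the second Wong sequence \cite[Section 2.2]{IQS1}, a direct sum of copies of $S$ is spanned by vectors $GY_1GY_2\cdots GY_kv$ with $k$ polynomial. Here $G$ is a pseudo-inverse of the witness, $v$ runs over a basis of its kernel, and the $Y_i$ are arrows of the blow-up. All of these can be taken of polynomial degree. The space $N$ is generated by the images of $S$ and by $\im A$.

By the exchange symmetry, the $E$-part $(S_0,N_0)$ of $W^\mu$ involves only the variables of $\bX$, and the $E'$-part $(S_0',N_0')$ is its copy. Let $R_1$ be the smallest $\F$-subspace with $S_0\le R_1\otimes E\otimes\K$. Let $R$ be the graded submodule of $Q$ that it generates.

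The space $N_0'$ contains $Q(Y)S_0$ for all $Y\in T$. Since $N_0'$ is free of the variables of $\bX$, we may take coefficients in these variables. This gives $R_2\otimes E'\le N_0'$. By symmetry, $N_0$ contains $\xi S_0+I_R$ as a subspace of $C_Q(\bX)$. Condition (b) gives $\dim N_0\ge(1+\epsilon)\dim S_0$. But $h_\mu(W^\mu)\ge0$ and $\mu<1+\epsilon$. So $S_0=0$ and $f_W(\mu)=0$, which proves the claim.
\end{proof}

\subsection{Finding an injective element}

\begin{lemma}\label{lem:greedy}
Let a space $\mathcal T$ map linearly to $\mathrm{Hom}(K,C)$, and let $A\in\mathcal T$. One can efficiently find either an element of larger rank, or subspaces $U\le K$, $N\le C$ and $\mathcal T_0\le\mathcal T$ with
\[
A\in\mathcal T_0,\qquad\mathcal T_0U\le N,\qquad\codim\mathcal T_0=\dim N,\qquad\dim U=\dim N+\dim\ker A .
\]
\end{lemma}

\begin{proof}
If $\mathcal T\ker A=0$, return $(\ker A,0,\mathcal T)$. Otherwise choose $v\in\ker A$ with $N_1=\mathcal Tv\ne0$. By Fact~\ref{fact:tangent}, we can increase the rank unless $N_1\le\im A$.

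In that case let $\mathcal T_1=\{Y:Yv=0\}$. It contains $A$ and has codimension $\dim N_1$. Recurse on $\mathcal T_1\to\mathrm{Hom}(K,C/N_1)$. There the kernel of $A$ is larger by $\dim N_1$. So a triple returned by the recursion, pulled back to $C$, has the stated properties.

Suppose instead that the recursion returns an element of larger rank modulo $N_1$. Merge it with $A$ to obtain $A_1\in\mathcal T_1$ that also has $\rk A_1\ge\rk A$. If equality holds, then $N_1\not\le\im A_1$, although $A_1v=0$. Fact~\ref{fact:tangent} then increases the rank.
\end{proof}

We use the following form of the Hilbert--Mumford criterion.

\begin{fact}[King \cite{King}, Kempf \cite{Kempf}]\label{fact:kempf}
Let a product $G$ of general linear groups act linearly over an algebraically closed field. Let $\chi$ be a character and $w$ a vector. Then one of the following holds.
\begin{enumerate}
\item There are $\nu\ge1$ and a polynomial $F$ with $F(w)\ne0$ and $F(gx)=\chi(g)^\nu F(x)$ for all $g,x$.
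\item There is a one-parameter subgroup $\lambda$ such that $\lim_{s\to0}\lambda(s)w$ exists and $\langle\chi,\lambda\rangle<0$.
\end{enumerate}
In the second case, $\langle\chi,\lambda\rangle/\|\lambda\|$ attains a minimum over such $\lambda$, where $\|\lambda\|$ is the Euclidean norm of the weights. All minimizers define the same descending weight flags.
\end{fact}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Write $W=(K,C)$ and $k=\dim K$. We may assume $k>0$. Condition (a) gives $k\le\epsilon d^2/15$. So $\mu=1+\epsilon/2$ satisfies $(d^2-k)\mu\ge d^2$.

Choose graded bases of $K$ and $C$ by Cramer's rule, and clear denominators. The arrows then form a tensor $w(u)$ whose entries have polynomial degree $\delta$ in the six variables $u$. Off a hypersurface of polynomial degree, $w(u)$ describes the first-order module at the point $u\in\F^6$.

For each such $u$ in a grid $\Gamma^6$, apply Lemma~\ref{lem:greedy} repeatedly to $\mathcal T=\F\xi\oplus T$. By merging, keep the coefficient of $\xi$ nonzero. We reach either an injective $\xi+Y$, or a triple with $\dim U>\dim N$.

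In the latter case, replace $U$ and $N$ by the spans of the lowest-degree parts of their vectors, and put $T_0=\mathcal T_0\cap T$. The map $\xi$ lowers degrees, $T$ preserves them, and $\mathcal T_0$ contains some $\xi+Y$. Therefore
\begin{equation}\label{eq:bad}
\xi U+T_0U\le N,\qquad\codim_TT_0\le\dim N<\dim U .
\end{equation}
Call $u$ \emph{bad} if a triple as in \eqref{eq:bad} exists. It remains to show that few grid points are bad.

\medskip\noindent\emph{A nonvanishing semi-invariant.}
Let $G=\GL(K)\times\GL(C)\times\GL(T^*)$. It acts on the tensor $w$ together with a basis of $C$ and a basis of $T^*$, both viewed as tuples of vectors. Take
\[
\chi=\det\nolimits_K^{-d^2}\,\det\nolimits_C^{d^2-k}\,\det\nolimits_{T^*}^{k}.
\]
Suppose that the second case of Fact~\ref{fact:kempf} holds over $\overline\K$. Let a minimizer have weights $x_i,y_j,z_l$ on $K,C,T^*$. The two bases have limits, so $y_j,z_l\ge0$.

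Put $z=\max_lz_l$. By uniqueness, the flag in $T^*$ is defined over the perfect closure of $\K$ and is $(H\times H)$-invariant. Lemma~\ref{lem:div} gives $\sum_lz_l\ge d^2z$.

The tensor has a limit, so all arrows map $K^{\ge a+z}$ into $C^{\ge a}$. Claim~\ref{cl:expand} remains valid over $\overline\K$. Summing it over $a\ge1$ gives $\sum_jy_j\ge\mu(\sum_ix_i-kz)$. Hence
\[
\langle\chi,\lambda\rangle=(d^2-k)\sum_jy_j+k\sum_lz_l-d^2\sum_ix_i\ge0,
\]
a contradiction.

So the first case holds. We may take $F$ with coefficients in $\F$, since semi-invariance is a linear condition defined over $\F$. Rescaling $K$ shows that $F$ has degree $\nu kd^2$ in the tensor. Fix the two standard bases. Then $F(w(u))$ is a nonzero polynomial in $u$ of degree at most $\nu kd^2\delta$.

\medskip\noindent\emph{Bad points are zeros of high multiplicity.}
Let $u$ be bad. Let $\lambda$ have weight $1$ on $U$, $N$ and $T_0^\perp$, and weight $0$ on chosen complements. By \eqref{eq:bad}, $\langle\chi,\lambda\rangle\le-d^2$. For every tensor $w'$, the entries of $\lambda(s)(w(u)+sw')$ are polynomials in $s$, and so are those of the two transformed bases. Hence $s^{\nu d^2}$ divides $F(w(u)+sw')$. So $F\circ w$ vanishes at $u$ with multiplicity at least $\nu d^2$.

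The multiplicities of a nonzero polynomial on $\Gamma^6$ sum to at most its degree times $|\Gamma|^5$ \cite{DKSS}. So at most a fraction $k\delta/|\Gamma|$ of the grid is bad. This bound does not involve $\nu$, and a grid of polynomial size suffices.
\end{proof}

\section{Finding a nonsingular matrix in small blow-ups}\label{sec:main}

An \emph{$(n,d,\rho)$-solver} is an algorithm with the following task. Given a $\rho$-expanding module $V$ with $|V|\le n$ and any number of arrows, it returns $X$ of size $d$ with $V(X)$ injective. In this section, a call to a given solver counts as one operation.

\subsection{Preparations}

\paragraph{From expanding modules to all modules.}

\begin{lemma}\label{lem:bulk}
Given a $(2n,d,\rho)$-solver and any module $V$ with $|V|\le n$, one can efficiently find $X$ of size $d$ with $\dim K_V(X)\le d(\df V+2\rho|V|)$.
\end{lemma}

\begin{proof}
After deleting $\df V$ suitable columns, we may assume $\df V=0$. We recurse on $|V|$, making at most one recursive call.

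Start with any $X_0$ of size $d$. Restrict $V_1$ to each member of the coordinate flag. By Fact~\ref{fact:iqs} and merging, improve $X_0$ until all these restrictions have kernel dimension divisible by $d$. Consecutive dimensions then differ by $0$ or $d$. So there is a coordinate projection $\pi:V_1\to\F^k$ such that $\pi\otimes I$ maps $K_V(X_0)$ bijectively onto $\F^k\otimes\F^d$. If $k\le2\rho|V|$, return $X_0$.

Otherwise define a module $D$ by
\[
D_1=\{(v,v')\in V_1^2:\pi v=\pi v'\},\qquad D_2=V_2^2 .
\]
Its $2m$ arrows send $(v,v')$ to $(B_iv,0)$ and to $(0,B_iv')$. Then $e(D)=2e(V)+k>\rho|D|$.

Find $D'\le D$ minimizing $e(D')-\rho|D'|$. The quotient $D/D'$ is nonzero and $\rho$-expanding. In particular $D'_2\ne D_2$, and by symmetry we may assume $V_2\oplus0\not\le D_2'$. Let $R_1$ be the first projection of $D_1'$, and let $R_2=\{w:(w,0)\in D_2'\}$. Then $R$ is a proper submodule of $V$.

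Call the solver on $D/D'$ and merge its output with $(X_0,X_0)$. We obtain $(X_1,X_2)$ such that $(D/D')(X_1,X_2)$ is injective and $\pi\otimes I$ is injective on $K_V(X_2)$. If $\dim K_V(X_2)<kd$, start again from $X_2$.

Otherwise, for any $X$, each $v\in K_V(X)$ extends to a vector $(v,v')\in K_D(X,X_2)$. So $K_V(X)=K_R(X)$ whenever $(D/D')(X,X_2)$ is injective. Recurse on $R$ and merge the result with $X_1$.
\end{proof}

\paragraph{One list for all chains.}
Consider chains $\phi=(0=V^0\le V^1\le\dots\le V^\ell=V)$ of a fixed length, with layers $Q_\tau=V^\tau/V^{\tau-1}$. A \emph{potential} is a function
\[
\Phi_X(\phi)=a\sum_{\tau\in J}\dim K_{Q_\tau}(X)+\sum_\tau\bigl(b_\tau\dim V_1^\tau+c_\tau\dim V_2^\tau\bigr),
\]
where $J$ is a fixed set of indices, and $a>0$, $b_\tau$, $c_\tau$ are polynomially bounded integers.

\begin{lemma}\label{lem:cover}
Let $v$ be a polynomially bounded integer. Suppose that a procedure, given any chain $\phi$, returns $X$ of size $d$ with $\Phi_X(\phi)\le v$. With polynomially many calls one can efficiently compute a list such that, for every chain $\phi$, some member $X$ has $\Phi_X(\phi)\le v$.
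\end{lemma}

\begin{proof}
We have $\dim K_{Q_\tau}(X)=\dim S_\tau-d\dim V_1^{\tau-1}$, where
\[
S_\tau=\{x\in V_1^\tau\otimes\F^d:\ V(X)x\in V_2^{\tau-1}\otimes\F^d\}.
\]
This shows that $\Phi_X$ is supermodular on the lattice of chains. It also lets us maximize any sum of potentials by Fact~\ref{fact:quiver}. The vertices are the $V_1^\tau$, the $V_2^\tau$, and one $S_\tau$ for each tuple and layer. The arrows express the required containments.

Let $B$ be an integer with $|v|,|\Phi_X|\le B/2$. Put $|\phi|=\sum_\tau|V^\tau|\le n'$ and $\Lambda=4n'B(2B+1)$. Having chosen $X_1,\dots,X_s$, define
\[
F_\lambda(\phi)=\sum_{i\le s}\Phi_{X_i}(\phi)+\lambda|\phi|.
\]
Compute a maximizer $\phi_\lambda$ for each $\lambda=1,\dots,\Lambda$. Call the procedure on all of them and merge the answers. This gives $X_{s+1}$ with $\Phi_{X_{s+1}}(\phi_\lambda)\le v$ for all $\lambda$.

The function $\lambda\mapsto\max F_\lambda$ has at most $n'$ breakpoints. Suppose that none lies within distance $B$ of $\lambda$. Then $\phi_\lambda$ also maximizes $F_{\lambda\pm B}$. For $\psi\ne\phi_\lambda$, supermodularity gives
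\[
F_\lambda(\psi)\le F_\lambda(\psi\vee\phi_\lambda)+F_\lambda(\psi\wedge\phi_\lambda)-F_\lambda(\phi_\lambda)\le F_\lambda(\phi_\lambda)-B .
\]
So $\phi_\lambda$ remains a maximizer after $X_{s+1}$ is added, and the maximum grows by at most $v$. For the at most $n'(2B+1)$ other values of $\lambda$, it grows by at most $v+B$.

Hence the average of $\max F_\lambda$ over $\lambda$ grows by at most $v+1/4$ in each round. It starts at no more than $\Lambda n'$. After $s=4\Lambda n'$ rounds, every chain satisfies $\sum_{i\le s}\Phi_{X_i}(\phi)\le s(v+1/2)$. The values are integers, so one of them is at most $v$.
\end{proof}

\subsection{Reducing the required expansion via doubling}\label{sec:double}

\begin{theorem}\label{thm:double}
Let $0<\epsilon\le1$, $\epsilon d^2\ge30n$ and $\epsilon d\ge90\rho n$. Given a $(2n,d,\rho)$-solver, there is an efficient $(n,2d,6\epsilon\rho)$-solver.
\end{theorem}

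\begin{proof}
Let $V\ne0$ be $6\epsilon\rho$-expanding with $|V|\le n$. It suffices to find a proper submodule $V'$ and a tuple of size $2d$ at which $V/V'$ is injective. We call this \emph{success}. Indeed, $V'$ is again expanding, so we can recurse on $V'$ and merge.

Put $\eta=3\epsilon\rho$ and $\ell=n+2$. Define
\[
\Phi_X(\phi)=\sum_{\tau=1}^\ell\dim K_{Q_\tau}(X)-d\sum_{\tau=1}^{\ell-1}\bigl(e(V^\tau)-\eta|V^\tau|\bigr).
\]
After multiplication by the denominator of $\eta$, this is a potential.

\medskip\noindent\emph{Maximizing chains.}
Let $\bX$ be a hull, and let $\phi$ maximize $\Phi_\bX$ among chains over $\F$. Then $V^{\ell-1}\ne V$. Otherwise we could delete this term and insert a zero term at the bottom, gaining $d(e(V)-\eta|V|)>0$. Since $\ell-1>n$, some layer $Q_{\tau_0}$ with $\tau_0<\ell$ is zero. The quotient $\overline V=V/V^{\tau_0}$ is nonzero.

Put $Q=\bigoplus_{\tau>\tau_0}Q_\tau$. Split the chain as vector spaces, so that $\overline V$ and $Q$ have the same spaces. The arrows of $\overline V$ then have parts of degree $0,-1,-2,\dots$. The parts of degree $0$ form $Q$. Let those of degree $-1$ form $Q'$.

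We claim that, for every graded $R\le Q$ and every graded $S\le K_R(\bX)$,
\begin{equation}\label{eq:slack}
\dim(\xi S+I_R)\ge\dim S+d\eta|R| .
\end{equation}
Write $R_\tau,S_\tau,I_\tau$ for the graded parts, taken as zero unless $\tau_0<\tau\le\ell$. Put $N_\tau=\xi S_{\tau+1}+I_\tau$. Define a new chain by $\widetilde V^\tau/V^\tau=R_{\tau+1}$. Its layers fit into exact sequences
\[
0\to Q_\tau/R_\tau\to\widetilde Q_\tau\to R_{\tau+1}\to0 .
\]
Take all kernels and cokernels at $\bX$. Since $C_{Q_\tau/R_\tau}=C_{Q_\tau}/I_\tau$, we have
\[
\dim K_{Q_\tau/R_\tau}=\dim K_{Q_\tau}-\dim I_\tau+d\,e(R_\tau).
\]
The connecting map $K_{R_{\tau+1}}\to C_{Q_\tau}/I_\tau$ is induced by $\xi$. This is also true for $\tau=\tau_0$, because $Q_{\tau_0}=0$. On $S_{\tau+1}$ the map has rank $\dim N_\tau-\dim I_\tau$. The snake lemma gives
\[
\dim K_{\widetilde Q_\tau}\ge\dim K_{Q_\tau}+d\,e(R_\tau)+\dim S_{\tau+1}-\dim N_\tau .
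\]
Sum over $\tau$. The terms $e(R_\tau)$ cancel against the change in the second sum of $\Phi$. So the new chain gains at least $\dim S-\sum_\tau\dim N_\tau+d\eta|R|$. Maximality of $\phi$ gives \eqref{eq:slack}.

\medskip\noindent\emph{The algorithm.}
Scale $\Phi$ to have integer values. We maintain an integer $v$ and a list $\cX$ such that, for every chain, some member of $\cX$ gives it a value at most $v$. Initially $v$ is an upper bound for $\Phi$, and $\cX$ is any nonempty list.

Below we give a procedure that, for a chain $\phi$, either reaches success or returns $X$ with $\Phi_X(\phi)\le v-1$. Unless success occurs, Lemma~\ref{lem:cover} then yields a new list for $v-1$. Since $|\Phi|$ is polynomially bounded, success occurs within polynomially many rounds.

Call a list containing $\cX$ \emph{tight} if its hull has $\Phi_\bX(\phi)=v$. The hull of any list containing $\cX$ gives every chain a value at most $v$. So for a tight list, $\phi$ maximizes $\Phi_\bX$ and \eqref{eq:slack} holds. For a list that is not tight, a grid search in its hull finds the required $X$. The procedure tests each list that it forms, and returns as soon as one is not tight.

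\begin{enumerate}
\item Test $\cX$. If it is tight, construct $\overline V$, $Q$ and $Q'$ as above.

\item In each summand of $Q$, find a submodule $R$ maximizing $-e(R)-\rho|R|$. Suppose that some maximum is positive. Then $R\ne0$, and every quotient of $R$ has $-e\ge\rho|\cdot|$. So the transpose of $R$ is $\rho$-expanding, and the solver gives $X$ with $R(X)$ surjective. Append $X$ to $\cX$. The new hull has $I_R=0$, which violates \eqref{eq:slack} for $S=0$. So this list is not tight, and we return.

\item Now every $R\le Q$ has $\df R\le\rho|R|$. For any such $R$, Lemma~\ref{lem:bulk} finds $X$ with $\dim K_R(X)\le3d\rho|R|$. Apply Lemma~\ref{lem:cover} to chains $0\le R\le Q$. This gives one list $\cX_1$ that contains such an $X$ for every $R$.

\item Apply Proposition~\ref{prop:two} to $\cX\cup\cX_1$, and test the resulting list $\cY$.
\end{enumerate}

Suppose that $\cY$ is tight. Its hull has $\dim K_R(\bX)\le3d\rho|R|$ for all $R\le Q$. For $R=Q$ this gives condition (a) of Proposition~\ref{prop:two}, because $90d\rho n\le\epsilon d^2$. It also gives $d\eta|R|\ge\epsilon\dim S$ in \eqref{eq:slack}, which is condition (b). So we obtain $X,X',Y$ with $\xi+Y$ injective.

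For $s\ne0$, rescaling the graded pieces turns $\overline V((X\oplus X')+sY)$ into
\[
Q(X\oplus X')+s\bigl(Q'(X\oplus X')+Q(Y)\bigr)+s^2(\cdots).
\]
By Fact~\ref{fact:tangent}, this matrix is injective for all but polynomially many $s$. This is success.
\end{proof}

Iterating Theorem~\ref{thm:double} gives the main theorem.

\begin{theorem}\label{thm:main}
There is a constant $c$ with the following property. Let $\cB\le M(n,\F)$ be given by a basis, with $r=\nrk(\cB)\ge2$, and let $1\le L\le\log_2r$ be an integer. There is a power of two
\[
d=O\bigl(3^L\,r^{1/2+1/(2L)}\log r\bigr),
\]
depending only on $r$ and $L$, for which a deterministic algorithm finds a matrix of rank $rd$ in $\cB\otimes M(d,\F)$ and an $(n-r)$-shrunk subspace, in each of the following cases.
\begin{enumerate}
\item The field $\F$ has characteristic $0$ or greater than $n^c$, and a primitive $d$th root of unity in $\F$ is given. The algorithm uses $n^{O(L)}$ field operations.
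\item $\F=\Q$. The running time is $n^{O(L)}$ times a polynomial in the input size.
\end{enumerate}
\end{theorem}

\begin{proof}
Fact~\ref{fact:iqs} provides $r$ and the shrunk subspace. By deleting rows and columns, we pass to an $r\times r$ module $V$ with $\df V=0$.

For case 1, put
\[
n_0=2^{L+2}r,\qquad\lambda=\lceil(5r)^{1/L}\rceil,\qquad\epsilon=\frac1{6\lambda},\qquad w=\lceil c_0\log^2n_0\rceil .
\]
Let $d_0$ be the least power of two with $d_0\ge w$ and $d_0^2\ge540\lambda wn_0$. Put $\rho_0=w/d_0\le1$. In a $\rho_0$-expanding module, $\dim\cB(U)\ge(1+\rho_0)\dim U$ for all $U$. So Proposition~\ref{prop:window} gives an $(n_0,d_0,\rho_0)$-solver.

Let $n_j=n_0/2^j$, $d_j=2^jd_0$ and $\rho_j=\rho_0/\lambda^j$. The hypotheses of Theorem~\ref{thm:double} hold at the first step by the choice of $d_0$, and they remain true as $j$ grows. We obtain an $(n_j,d_j,\rho_j)$-solver for each $j\le L$.

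Now $n_L=4r=2|V|$ and $\rho_L\le1/(5r)$. With $d=d_L$, Lemma~\ref{lem:bulk} gives $X$ with $\dim K_V(X)\le4d/5$. By the last part of Fact~\ref{fact:iqs}, we can reduce this kernel to zero. The size is $d=O(2^{3L/2}r^{1/2+1/(2L)}\log r)$, as required.

At every level, the dimensions, numbers of arrows, denominators and list lengths are bounded by one fixed polynomial in $n$. Hence so are all degrees, and this determines $c$. Each solver makes polynomially many calls to the previous one, so the total cost is $n^{O(L)}$.

For case 2, clear denominators and compute an integral witness by Fact~\ref{fact:iqs}. Its determinant has polynomially many bits. So there is an odd prime $p>n^c$, polynomially bounded in the input size, that does not divide it. Then $V$ has full non-commutative rank modulo $p$.

Construct $\F_p[\omega]$ by Berlekamp's algorithm, in time polynomial in $p$ and $d$, and apply case 1. Replace the entries of the resulting tuple, one at a time, by elements of $\F_p$ that keep the determinant nonzero. This is possible because $p>rd$. Finally lift the entries to integers between $0$ and $p-1$. The determinant is nonzero modulo $p$, hence nonzero.
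\end{proof}

Theorem~\ref{thm:informal} follows by taking $L=\lceil1/\varepsilon\rceil$, and using Fact~\ref{fact:iqs} when $r<2^L$.

For Corollary~\ref{cor:degree}, work over the algebraic closure and take $L=\lfloor\sqrt{\log_2n}\rfloor$. A tuple outside the nullcone has non-commutative rank $n$. By Theorem~\ref{thm:main}, it has a nonsingular blow-up of size $d=\sqrt n\,2^{O(\sqrt{\log n})}$. The corresponding determinant is an invariant of degree $nd$ that does not vanish on the tuple.

\end{document}
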